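\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\proofstep}[1]{\par\smallskip\noindent\textit{#1.}\enspace\ignorespaces}

\title[Normal abelian subgroups of finite \(p\)-groups]
      {Normal abelian subgroups of order \(p^{(p+7)/2}\) in finite \(p\)-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(p\ge5\) be a prime and let \(n\le(p+7)/2\). We prove that every
abelian subgroup of order \(p^n\) in a finite \(p\)-group can be
replaced by a normal abelian subgroup of the same order and no larger
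exponent. The bound on \(n\) is sharp for every \(p\). We also treat
the primes two and three, and so answer both parts of Problem~21.51 of
the \emph{Kourovka Notebook} for all primes. The conjugates of an
extremal subgroup are interpolated by polynomials with coefficients in
a Lie ring. An analysis of the lower half of a central series shows
that these polynomials commute, and their leading coefficients then
contradict the extremal choice.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime \(p\) and a positive integer \(n\), and consider two
assertions about all finite \(p\)-groups \(P\).
\begin{enumerate}
\item[(a)] Whenever \(P\) contains an abelian subgroup of order
\(p^n\), some abelian subgroup of order \(p^n\) is normal in \(P\).
\item[(b)] Whenever \(P\) contains an elementary abelian subgroup of
order \(p^n\), some elementary abelian subgroup of order \(p^n\) is
normal in \(P\).
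\end{enumerate}
In Problem~21.51 of the \emph{Kourovka Notebook} \cite{KN}, Glauberman
asks for which \(n\) each of them is true.

Both are true when \(p\) is odd and \(n\le5\), by the work of
Konvisser and Jonah \cite[Theorems~4.1 and~5.5]{KJ}. Alperin and
Glauberman \cite{AG} obtained (b) for odd \(p>4n-7\) by taking limits
of abelian subgroups, and Glauberman \cite{GlExist} obtained both
assertions for \(n<(p+2)/2\). Most recently, Gong, Chen and Li
\cite{GCL} proved both for \(p=5\) and \(n=6\).

Counterexamples go back to Alperin
\cite[Exercise~31, p.~349]{Hup}. Both assertions are false for
\(n\ge(p+9)/2\), by constructions of Berkovich
\cite[Theorem~14.4]{Ber} for \(p=5\) and of Glauberman \cite{Gl} for
\(p\ge7\). These results leave undecided the values \(n=6,7\) for
\(p=7\), and the values \((p+3)/2\), \((p+5)/2\), \((p+7)/2\) for every
\(p\ge11\). We decide all of them by one argument, which also recovers
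the main theorem of \cite{GCL}.

\begin{theorem}\label{thm:main}
Let \(p\ge5\) be a prime, let \(P\) be a finite \(p\)-group, and let
\(N\) be a normal subgroup of \(P\). Suppose that \(N\) contains an
abelian subgroup \(A\) of order \(p^n\), where \(n\le(p+7)/2\). Then
\(N\) contains an abelian subgroup of order \(p^n\) that is normal in
\(P\) and whose exponent divides that of \(A\).
\end{theorem}

\begin{corollary}\label{cor:range}
If \(p\) is odd, each of \textup{(a)} and \textup{(b)} holds if and
only if \(n\le(p+7)/2\). If \(p=2\), then \textup{(a)} holds if and
only if \(n\le5\), and \textup{(b)} holds if and only if \(n=1\).
\end{corollary}

Here is how the bound enters the proof. Choose an abelian subgroup
\(B\) of order \(p^n\) as low as possible in a chief series. In a least
counterexample \(B\) has \(p\) conjugates, and we interpolate them by
polynomials with coefficients in a Lie ring. If the polynomials
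commute, their leading coefficients form an abelian subgroup lower
than \(B\). The bracket of two of the polynomials has \(p\) zeros, so
it can be nonzero only if its degree is at least \(p\). In that case a
certain central series has at least \(p+2\) factors. Its lower half is
abelian of order at least \(p^{(p+3)/2}\), whereas the choice of \(B\)
allows at most \(p^{(p+5)/2}\). So the factors in the lower half have
order \(p\), with at most one exception. An abelian ideal can act
nontrivially on such a chain in very few places. An interpolation
count shows that a nonzero bracket would need more of them.

\begin{proof}[Deduction of Corollary~\ref{cor:range}]
The affirmative statements come from Theorem~\ref{thm:main} for
\(p\ge5\), from the theorems of Konvisser and Jonah quoted above for
\(p=3\), and from Proposition~\ref{prop:two} for (a) when \(p=2\).
Assertion (b) is trivial for \(n=1\).

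Proposition~\ref{prop:examples} refutes both assertions at
\(n_0=(p+9)/2\) for odd \(p\), and at \(n_0=6\) for \(p=2\). The
dihedral group of order \(16\) refutes (b) at \(n_0=2\). Finally, a
counterexample \(G\) at \(n_0\) gives the counterexample
\(G\times C_p^{\,n-n_0}\) at each \(n>n_0\). For the image in \(G\) of
a normal subgroup of order \(p^n\) has order at least \(p^{n_0}\), and
its intersection with a suitable term of a chief series of \(G\) has
order exactly \(p^{n_0}\).
\end{proof}

Section~\ref{sec:limit} derives Theorem~\ref{thm:main} from three
propositions. The passage from a subgroup to leading coefficients, and
the use of the Lazard correspondence, follow the method of
\cite{AG,GlExist}. The first proposition is proved in
Section~\ref{sec:lie}, using a counting device from \cite[\S3]{GCL}.
The other two are the new part of the argument. They are proved in
Sections~\ref{sec:degree} and~\ref{sec:top}, after preparations in
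Section~\ref{sec:graded}. Section~\ref{sec:two} treats the prime two by
the projective method of \cite{KJ}, and Section~\ref{sec:examples}
gives the examples. These last two sections are included to make the
answer complete, and we claim no priority for them.

\section{Interpolating the conjugates}\label{sec:limit}

The \emph{length} of a finite \(p\)-group \(A\) is
\(\ell(A)=\log_p|A|\). Through Section~\ref{sec:top} we fix
\[
 p\ge5,\qquad k=(p+1)/2\ge3,\qquad n\le k+3,
\]
and a power \(p^e\). A subgroup is \emph{admissible} if it is abelian of
order \(p^n\) and its exponent divides \(p^e\). Given a chief series
\(1=N_0<\dots<N_\nu=P\) and a subgroup \(H\le P\), put
\[
 \sigma(H)=\sum\{\,2^i: H\cap N_i\ne H\cap N_{i-1}\,\}.
\]
The sum has \(\ell(H)\) terms. We shall prove the following statement.
\[
 \text{\emph{An admissible subgroup with the least value of \(\sigma\)
 is normal in \(P\).}}\tag{\(*\)}
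\]
Theorem~\ref{thm:main} follows on taking a chief series through \(N\)
and letting \(p^e\) be the exponent of \(A\). Indeed,
\(\sigma(H)\le\sigma(A)\) then implies \(H\le N\).

\begin{proposition}\label{prop:lie}
Suppose that \((*)\) is false. Then there are a Lie ring \(L\) of
\(p\)-power order, a chain \(0=L_0\le\dots\le L_\nu=L\) of ideals with
factors of order at most \(p\), an automorphism \(h\) of \(L\), and an
abelian ideal \(B\) of length \(n\), with the following properties.
\begin{enumerate}
\item[\textup{(i)}] \([L_i,L]+(h-1)L_i\subseteq L_{i-1}\) for all
\(i\ge1\).
\item[\textup{(ii)}] \(hB\ne B\), and \(L\) is the sum of the ideals
\(h^iB\).
\item[\textup{(iii)}] If \(\sigma\) is defined using the chain
\((L_i)\), then \(\sigma(A)\ge\sigma(B)\) for every abelian subring
\(A\) of length \(n\).
\end{enumerate}
\end{proposition}

Fix such data and write \(D=h-1\). Define a descending chain of
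\(h\)-invariant ideals by
\[
 \Gamma_1=L,\qquad \Gamma_{i+1}=D\Gamma_i+[\Gamma_i,L].
\]
It reaches zero by (i), and \(L=B+\Gamma_2\) by (ii). We have
\begin{equation}\label{eq:leibniz}
 D[x,y]=[Dx,y]+[x,Dy]+[Dx,Dy].
\end{equation}
Hence \([x,Dy]=D[x,y]-[Dx,hy]\). This and the Jacobi identity give
\([\Gamma_i,\Gamma_j]\subseteq\Gamma_{i+j}\), by induction on \(j\).

We use (iii) in two forms. First, let \(i\) be least with
\(B\subseteq L_i\). Then \(L=L_i\) and \(\Gamma_2\subseteq L_{i-1}\),
so \(\Gamma_2\) contains no abelian subring of length \(n\). In
particular
\begin{equation}\label{eq:small}
 \ell(A)\le k+2\quad\text{for every abelian subring }A\subseteq\Gamma_2.
\end{equation}
Second, say that a subring \(A\) \emph{improves} \(B\) if it is abelian
and \(|A\cap L_j|\ge|B\cap L_j|\) for all \(j\), with strict inequality
for some \(j\) such that \(B\not\subseteq L_j\). No subring improves
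\(B\). Otherwise some \(A\cap L_j\) would have length \(n\) and a
smaller value of \(\sigma\) than \(B\).

\begin{proposition}\label{prop:degree}
If \(i+j>p+2\), then \([\Gamma_i,\Gamma_j]=0\).
\end{proposition}

Integers prime to \(p\) are invertible on \(L\). For \(b\in B\) we may
therefore define
\[
 f_b(t)=\sum_{i=0}^{p-1}\binom ti D^ib\ \in L[t].
\]
Then \(f_b(j)=h^jb\) for \(0\le j<p\), so \([f_b,f_{b'}]\) vanishes at
these \(p\) integers for all \(b,b'\in B\). Their differences are prime
to \(p\). Since \(D^ib\in\Gamma_{i+1}\), Proposition~\ref{prop:degree}
shows that \([f_b,f_{b'}]\) has degree at most \(p\). Thus
\begin{equation}\label{eq:delta}
\begin{gathered}
 {[f_b(t),f_{b'}(t)]}=t(t-1)\cdots(t-p+1)\,\delta(b,b'),\\
 \text{where}\quad
 \delta(b,b')=\sum_{i=1}^{p-1}\frac{[D^ib,D^{p-i}b']}{i!\,(p-i)!}.
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:top}
The automorphism \(h\) can be chosen so that \(\delta(b,b')=0\) for all
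\(b,b'\in B\).
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that \((*)\) is false, and apply the three propositions. Extend
\(b\mapsto f_b\) to a \(\mathbb Z[t]\)-linear map \(F:B[t]\to L[t]\).
Its image \(M\) is abelian by \eqref{eq:delta}. Let \(A\) consist of
zero and the leading coefficients of the nonzero elements of \(M\).
Degrees can be equalised by multiplying by powers of \(t\), so \(A\) is
an additive subgroup. It is abelian because \(M\) is. We show that it
improves \(B\).

\proofstep{Counting leading coefficients}
The map \(F\) is injective, since \(f_b(0)=b\), and it raises degrees
by less than \(p\). It sends \((B\cap L_j)[t]\) into \(L_j[t]\). The
number of elements of \(M\cap L_j[t]\) of degree less than \(r\) is at
most \(|A\cap L_j|^r\). Therefore
\[
 |B\cap L_j|^{\,r}\le|A\cap L_j|^{\,r+p}
\]
for every \(r\), and so \(|B\cap L_j|\le|A\cap L_j|\).

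\proofstep{A strict inequality}
As \(f_b(1)=hb\) and \(hB\ne B\), there is a least \(i\) for which some
\(b\in B\cap L_i\) has \(f_b\notin B[t]\). Put \(C=B\cap L_{i-1}\), so
that \(C\ne B\). The map \(F\) preserves \(C[t]\), and \(F-1\) is
nilpotent there by (i). Hence \(C[t]\subseteq M\) and \(C\subseteq A\).
The coefficients of \(f_b\) in positive degree lie in \(L_{i-1}\), but
not all of them lie in \(C\). Subtracting an element of \(C[t]\) from
\(f_b\), we obtain an element of \(M\) with leading coefficient in
\(L_{i-1}\setminus C\). Thus \(|A\cap L_{i-1}|>|B\cap L_{i-1}|\). So
\(A\) improves \(B\), a contradiction.
\end{proof}

\section{Passage to a Lie ring}\label{sec:lie}

\begin{proof}[Proof of Proposition~\ref{prop:lie}]
Let \(P\) have least order among the groups in which \((*)\) fails, and
let \(B\) be a nonnormal admissible subgroup minimising \(\sigma\).
Choose a maximal subgroup \(H\) containing \(B\). The distinct groups
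\(H\cap N_i\) form a chief series of \(H\), and this series gives the
same ordering of the subgroups of \(H\) by \(\sigma\). So
\(B\trianglelefteq H\). For \(g\in P\setminus H\), the conjugates
\(B_i=B^{g^i}\), \(i\in\mathbb Z/p\mathbb Z\), are distinct and normal
in \(H\). Let \(Q\trianglelefteq P\) be their product. If \(j\) is
least with \(B\le N_j\), then \(Q'\le N_{j-1}\). Hence \(Q'\) contains
no admissible subgroup.

\proofstep{The class is less than \(p\)}
A left-normed commutator with an entry from \(B_i\) lies in \(B_i\), so
it commutes with \(B_i\). A nontrivial left-normed commutator of
elements of \(\bigcup B_i\) thus takes its entries from distinct
subgroups \(B_i\), and \(Q\) has class at most \(p\).

Suppose that the class is \(p\), and take such a commutator
\(z=[x,b]\ne1\) of weight \(p\), with \(b\in B_r\). Then \(z\) lies in
every \(B_i\), while \(x\) lies in \(B_i\) exactly when \(i\ne r\). For
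each \(s\), the subgroup \(B_{r+s}\) omits \(x^{g^s}\) but contains
\(z\) and the other \(p-1\) elements \(x^{g^{s'}}\). These \(p+1\)
elements therefore generate a group of length at least \(p+1\ge n\). It
lies in the abelian subgroup \(\gamma_{p-1}(Q)\) of \(Q'\), and its
generators have orders dividing \(p^e\). So it contains an admissible
subgroup, a contradiction.

\proofstep{The Lazard correspondence}
A finite \(p\)-group of class less than \(p\) carries a Lie ring
structure on the same set. Subgroups are subrings, normal subgroups are
ideals with the same cosets, and powers are multiples. The two
structures have the same automorphisms and the same commuting pairs,
and the correspondence is compatible with quotients
\cite{Laz}, \cite[Chapters~9 and~10]{Khu}. Let \(L\) be the Lie ring of
\(Q\), let \(L_i=Q\cap N_i\), and let \(h\) be conjugation by \(g\).
Then (i) and (ii) hold. By (ii) we have \(p^eL=0\), so every abelian
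subring of length \(n\) is admissible. This gives (iii).
\end{proof}

\section{The graded ring}\label{sec:graded}

Let \(c\) be the largest index with \(\Gamma_c\ne0\). Let \(d\le c\) be
the least nonnegative integer such that \([\Gamma_i,\Gamma_j]=0\)
whenever \(i+j>d\). Proposition~\ref{prop:degree} asserts that
\(d\le2k+1\). Put
\[
 \g_i=\Gamma_i/\Gamma_{i+1},\qquad e_i=\ell(\g_i),\qquad
 \bb_i=\bigl((B\cap\Gamma_i)+\Gamma_{i+1}\bigr)/\Gamma_{i+1}.
\]
Then \(e_i\ge1\) for \(i\le c\). The sum \(\g=\bigoplus\g_i\) is a
graded Lie ring, and \(\bb=\bigoplus\bb_i\) is an abelian ideal of
length \(n\) with \(\bb_1=\g_1\). By \eqref{eq:leibniz}, \(D\) induces
a derivation \(X\) of \(\g\) of degree one. We have
\begin{equation}\label{eq:generate}
 \g_{i+1}=X\g_i+[\g_i,\g_1],\qquad
 [\g_i,\g_1]\subseteq\bb_{i+1},\qquad [\bb,\g_1]=0.
\end{equation}
In particular no proper \(X\)-invariant subring contains \(\g_1\).
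Besides the Leibniz formula for \(X^r[x,y]\), we use its inverse
\begin{equation}\label{eq:inverse}
 [x,X^ry]=\sum_{t=0}^r(-1)^t\binom rt X^{r-t}[X^tx,y].
\end{equation}
Recall also that fewer than \(p\) cosets of proper subgroups cannot
cover a finite \(p\)-group.

\begin{lemma}\label{lem:shape}
If \(d\le2k+1\), then \(\Gamma_{k+1}\) is abelian of length at most
\(k+2\), and \(c\le2k+2\). If \(d\ge2k+2\), then
\(c=d\in\{2k+2,2k+3\}\) and \(e_i=1\) for \(k+2\le i\le c\).
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{eq:small}. For the second put
\(m=\lfloor d/2\rfloor\ge k+1\). The ideal \(\Gamma_{m+1}\) is abelian
of length at least \(c-m\). If \(d\) is even, it remains abelian after
we adjoin an element of \(\Gamma_m\setminus\Gamma_{m+1}\). For either
parity we obtain an abelian subring of \(\Gamma_2\) of length at least
\(c-d+m+1\). By \eqref{eq:small}, \(c=d\), \(m=k+1\), and every factor
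of \(\Gamma_{k+2}\) has length one.
\end{proof}

\begin{lemma}\label{lem:choice}
We can choose \(h\), without changing the ideals \(\Gamma_i\), so that
\(X\g_i\ne0\) for \(k+1\le i<c\).
\end{lemma}

\begin{proof}
For \(q\in B\) write \((\ad q)x=[x,q]\). Since \(B\) is an abelian
ideal, \(1+\ad q\) is an automorphism of \(L\), and it preserves every
ideal. Replacing \(h\) by \(h\circ(1+\ad q)\) keeps (i)--(iii) and the
ideals \(\Gamma_i\). It replaces \(X\) by \(X+\ad\bar q\), where
\(\bar q\) is the image of \(q\) in \(\g_1\).

Fix \(i<c\). By \eqref{eq:generate}, the set of \(\bar q\) with
\((X+\ad\bar q)\g_i=0\) is empty or a coset of a proper subgroup, and
it is empty if \([\g_i,\g_1]=0\). There are \(c-k-1\le k+2\le p\)
indices to consider. If there are \(p\) of them, then \(c=2k+3\) and
\(e_{k+3}=1\). In that case \([\g_{k+2},\g_1]\ne0\) implies
\(\g_{k+3}\subseteq\bb\), and hence \([\g_{k+3},\g_1]=0\). So there are
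always fewer than \(p\) cosets to avoid.
\end{proof}

From now on \(h\) is chosen as in Lemma~\ref{lem:choice}.

Given a homomorphism \(\lambda:\g_c\to\F_p\), define
\(\varphi(x)=\lambda(X^{c-i}x)\) for \(x\in\g_i\), \(i\le c\). Thus
\(\varphi(Xx)=\varphi(x)\) when \(i<c\). Fix \(y\in\g_1\). An index
\(i<c\) is \emph{active} if \(\varphi([\g_i,y])\ne0\). It is
\emph{regular} if \(\varphi([x,y])=0\) for every \(x\in\g_i\) with
\(\varphi(x)=0\). If \(\varphi\) is injective on \(\g_i\), then \(i\)
is regular.

\begin{lemma}\label{lem:active}
\begin{enumerate}
\item[\textup{(1)}] If \(i\) is active, then
\(\varphi(\bb_{i+1})\ne0\).
\item[\textup{(2)}] If \(i\) is active and regular, then
\(\varphi(\bb_i)=0\).
\item[\textup{(3)}] Suppose that \(\varphi(\bb_l)\ne0\), and that
\(s<j\) are the two smallest active indices not less than \(l\). If
both are regular, then \(j-l>p\).
\end{enumerate}
\end{lemma}

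\begin{proof}
Part (1) follows from \eqref{eq:generate}. If \(i\) is active and
regular, then \(x\mapsto\varphi([x,y])\) is a nonzero multiple of
\(\varphi\) on \(\g_i\). It vanishes on \(\bb_i\), which proves (2).
For (3), take \(z\in\bb_l\) with \(\varphi(z)\ne0\), and put
\(r=j-l-1\). Then \([z,X^ry]\in\bb_j\), so (2) and \eqref{eq:inverse}
give
\[
 0=\varphi([z,X^ry])=\pm\binom r{s-l}\varphi([X^{s-l}z,y]).
\]
The last factor is a nonzero multiple of \(\varphi(z)\). So \(p\)
divides the binomial coefficient. As \(0\le s-l\le r\), this forces
\(r\ge p\).
\end{proof}

\section{Bounding the degree}\label{sec:degree}

\begin{proof}[Proof of Proposition~\ref{prop:degree}]
Suppose that \(d\ge2k+2\). By Lemma~\ref{lem:shape},
\(c=d\in\{2k+2,2k+3\}\) and \(e_i=1\) for \(k+2\le i\le c\). Let
\(\lambda:\g_c\to\F_p\) be an isomorphism.

\proofstep{The factor in degree \(k+1\)}
If \(c=2k+3\), then \(\Gamma_{k+2}\) is abelian of length \(k+2\). It
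is its own centraliser in \(\Gamma_2\), by \eqref{eq:small}. So
\(\g_{k+1}\) embeds in \(\Hom(\g_{k+2},\g_c)\), and \(e_{k+1}=1\).

If \(c=2k+2\), the bracket is an alternating form on \(\g_{k+1}\) with
values in \(\g_c\cong\F_p\). By \eqref{eq:small} it has no totally
isotropic subgroup of length two. The orthogonal complement of an
element of order \(p\) has index at most \(p\), so \(e_{k+1}\le2\). If
\(e_{k+1}=2\), the form is nonzero, and so \(\g_{k+1}\) is a
nondegenerate plane over \(\F_p\).

Put \(m=k+1\) if \(e_{k+1}=1\), and \(m=k+2\) otherwise. By
Lemma~\ref{lem:choice}, \(\varphi\) is injective on \(\g_i\) for
\(m\le i\le c\). Call \(i\) a \emph{break} if \(m\le i<c\) and
\([\g_i,\g_1]\ne0\).

\proofstep{At most one break is less than \(2k+2\)}
Suppose that the first two breaks are \(s<j\le2k+1\). By
\eqref{eq:generate}, \(\g_s\) is the sum of the groups
\(X^{s-l}\bb_l\) with \(l\le s\). So there is a largest \(l\le s\) with
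\(\varphi(\bb_l)\ne0\). Choose \(y\in\g_1\) so that \(s\) and \(j\) are
active and, if \(l=1\), so that \(\varphi(y)\ne0\). By
Lemma~\ref{lem:active}(1), no index \(i\) with \(l\le i<s\) is active.
Part (3) of that lemma gives \(j-l>p\). Hence \(l=1\) and \(j=p+2\). By
parts (1) and (2), \(s+1\) is not active, so \(s\le p\).

For \(r=s-1\) and \(r=s\), formula \eqref{eq:inverse} now reads
\[
 -\varphi([X^ry,y])=(-1)^{s-1}\binom r{s-1}\varphi([X^{s-1}y,y]),
\]
and the last factor is nonzero. The case \(r=s-1\) shows that \(s\) is
even, so \(s<p\). For \(r=s\) the left side is zero and the right side
is not. This proves the claim.

\proofstep{The case \(e_{k+1}=1\)}
Let \(x\) generate \(\g_{k+1}\). Suppose that \(j\le2k+1\) is a break,
and take \(y\in\g_1\) with \([\g_j,y]\ne0\). Since \(X^ky\) is a
multiple of \(x\), we obtain
\[
 0=\varphi([x,X^ky])=\pm\binom k{j-k-1}\varphi([X^{j-k-1}x,y])\ne0.
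\]
So there is no such break. If there were no break at all, then \(\g_1\)
would centralise the \(X\)-invariant ideal
\(\bigoplus_{i\ge k+1}\g_i\), and hence so would \(\g\). This would
give \([\g_i,\g_{c-i}]=0\) for all \(i\), contrary to \(d=c\).
Therefore \(c=2k+3\), and \(2k+2\) is the only break.

We now make a replacement in the manner of Thompson \cite{Th}. The
centraliser \(C\) of \(\Gamma_{2k+2}\) in \(B\) has index \(p\), since
\(B/C\) embeds in \(\Hom(\g_{2k+2},\g_c)\) and is nonzero. Choose
\(b\in(B\cap L_i)\setminus C\) with \(i\) least, and let \(y\) be its
image in \(\g_1\). By \eqref{eq:inverse},
\([x,X^{k+1}y]=\pm[X^{k+1}x,y]\ne0\). Thus \(X^{k+1}y\ne0\), and the
image of \(w=D^{2k+1}b\) generates \(\g_{2k+2}\). We have
\(w\in L_{i-1}\) by (i), and \(w\notin B\) because \([w,b]\ne0\). Also
\(B\cap L_{i-1}\subseteq C\). So \(C+\langle w\rangle\) improves \(B\),
a contradiction.

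\proofstep{The case \(e_{k+1}=2\)}
Here \(c=2k+2\), and there is at most one break. We first show that no
nonzero element of \(\g_k\) centralises \(\g_{k+2}\). Otherwise some
\(u\in\Gamma_k\setminus\Gamma_{k+1}\) centralises \(\Gamma_{k+2}\).
Choose \(v\in\Gamma_{k+1}\setminus\Gamma_{k+2}\) with \([Du,v]=0\).
Then \(D[u,v]=0\) by \eqref{eq:leibniz}, so \([u,v]\in\Gamma_c\) by
Lemma~\ref{lem:choice}. By nondegeneracy we can add an element of
\(\Gamma_{k+1}\) to \(u\) so as to make \([u,v]=0\). Then
\(\Gamma_{k+2}+\langle u,v\rangle\) is abelian of length at least
\(k+3\), contrary to \eqref{eq:small}.

It follows that \(e_k=1\) and that there is a break \(j\). Put
\(T=\bigoplus_{i\ge k+2}\g_i\) and \(T_0=\bigoplus_{i>j}\g_i\). The
elements \(x\) with \([T,x]\subseteq T_0\) and \([T_0,x]=0\) form an
\(X\)-invariant subring containing \(\g_1\), which must be \(\g\).
Hence \([\g,\g]\) centralises \(T\), and so
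\begin{equation}\label{eq:nobracket}
 [\g,\g]\cap\g_k=0,\qquad \g_k=X^{k-1}\g_1.
\end{equation}

The subgroup \([\g_k,\g_1]\) of \(\g_{k+1}\) lies in \(\bb\), so it is
totally isotropic. Thus both summands of
\(\g_{k+1}=X\g_k+[\g_k,\g_1]\) are lines. Choose \(y\in\g_1\) with
\(X^{k-1}y\ne0\), \([\g_k,y]\ne0\) and \([\g_j,y]\ne0\). Then \(X^ky\)
and \(z=[X^{k-1}y,y]\) form a basis of \(\g_{k+1}\). Take a nonzero
\(w\in\g_{k+1}\) with \(Xw=0\), and put \(a=[w,y]\). The map
\(x\mapsto[w,x]\) commutes with \(X\). If \(a=0\), then \(w\) commutes
with every \(X^ry\), and hence with \(\g_{k+1}\). This contradicts
nondegeneracy, so \(a\) generates \(\g_{k+2}\). Since \([z,y]=0\), it
follows also that \([X^ky,y]\ne0\).

Suppose that \(j\le2k-1\), and put \(r=j-k-1\), so that
\(1\le r\le k-2\). By \eqref{eq:nobracket}, \(X^{k-2-r}\) kills
\([X^ry,y]\). It therefore kills \([w,[X^ry,y]]\in\g_{j+2}\). As
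\(X^{k-2-r}\) is injective on \(\g_{j+2}\), the Jacobi identity gives
\[
 0=[w,[X^ry,y]]=[X^ra,y]-[a,X^ry].
\]
The first term on the right is zero because \(j+1\) is not a break. By
\eqref{eq:inverse} the second is \(\pm rX[X^{r-1}a,y]\ne0\), a
contradiction.

Thus \(j\ge2k\). Put \(\eta_i=\varphi([X^iy,y])\). Then \(\eta_i=0\)
for \(i\le k-2\) by \eqref{eq:nobracket}, and \(\eta_i=0\) for
\(k+1\le i\le2k-2\) because \(j\ge2k\). Expand \([X^ry,X^ry]=0\) by
\eqref{eq:inverse}, for \(r=k-1\) and \(r=k-2\). This gives
\[
 \eta_{k-1}=(k-1)\eta_k,\qquad
 (k-2)\eta_{k-1}=\binom{k-2}2\eta_k.
\]
Hence \((k-2)(k+1)\eta_k=0\). Both \(k-2\) and \(k+1\) lie strictly
between \(0\) and \(p\), while \(\eta_k\ne0\). This contradiction
completes the proof.
\end{proof}

\section{Vanishing of the top coefficient}\label{sec:top}

\begin{proof}[Proof of Proposition~\ref{prop:top}]
Keep the choice of \(h\) from Lemma~\ref{lem:choice}, and suppose that
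\(\delta=\delta(b,y)\ne0\) for some \(b,y\in B\). Then \(d=2k+1=p+2\).
The map \(\delta(\cdot,\cdot)\) is biadditive and alternating, and it
factors through \(\g_1\times\g_1\). So \(e_1\ge2\). The coefficient of
\(t\) in \eqref{eq:delta} lies in \([B,L]\), so \(\delta\in B\). Also
\(\delta\) lies in
\[
 \Lambda=\sum_i[\Gamma_i,\Gamma_{2k+1-i}]\subseteq\Gamma_{2k+1},
\]
and \(D\Lambda=[\Lambda,L]=0\).

We use the same letters for \(b,y\) and their images in \(\g_1\).
Interchanging \(b\) and \(y\), or adding a multiple of one to the
other, changes \(\delta\) at most by a sign. If
\(\langle X^ab,X^ay\rangle\) is cyclic, we may therefore arrange that
\(X^ay=0\).

\proofstep{An interpolation count}
For \(0\le i<p\), formula \eqref{eq:leibniz} and the value of \(d\)
give
\begin{equation}\label{eq:alpha}
 \alpha_i:=D^{p-i}[D^ib,y]=\sum_s\binom{p-i}s[D^{p-s}b,D^sy]\in\Lambda.
\end{equation}
Suppose that \(X^ay=0\), where \(a\le k+1<p\). Then only the terms with
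\(s<a\) survive, and \(\alpha_i\) is a polynomial in \(i\) of degree
less than \(a\). This polynomial is nonzero because \(\delta\ne0\), and
\(\alpha_0=0\). Hence
\begin{equation}\label{eq:count}
 \alpha_i\ne0\quad\text{for at least \(p-a+1\) indices \(i\) with }
 1\le i\le p-1.
\end{equation}
The same holds for \(\lambda(\alpha_i)\), for any homomorphism
\(\lambda\) on \(\Lambda\) with \(\lambda(\delta)\ne0\).

\proofstep{The lower half of the series}
Suppose that \(X^{k-1}y=0\). By \eqref{eq:count}, at least \(k+1\) of
the \(\alpha_i\) are nonzero. For each of them,
\([D^ib,y]\in B\cap\Gamma_2\) is killed by \(D^{p-i+1}\) but not by
\(D^{p-i}\). The nonzero element \(\delta\in B\cap\Gamma_2\) is killed
by \(D\). So the chain of subgroups \(B\cap\Gamma_2\cap\ker D^r\),
\(r\ge0\), increases at least \(k+2\) times. Then
\(n\ge e_1+k+2\ge k+4\), which is false. Consequently
\(\langle X^{k-1}b,X^{k-1}y\rangle\le\g_k\) is not cyclic.

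The abelian ideal \(\Gamma_{k+1}\) has length \(k+1\) or \(k+2\). In
the first case \(c=2k+1\) and all its factors have length one. In the
second it is its own centraliser in \(\Gamma_2\), so \(\g_k\) embeds in
\(\Hom(\g_{k+1},\Lambda)\). Thus \(\g_{k+1}\) or \(\Lambda\) is
noncyclic. If \(\Lambda\) is noncyclic, comparing lengths gives
\(\Lambda=\Gamma_{2k+1}\), and so \(\Gamma_{2k+2}=0\). In all cases,
therefore,
\[
 c=2k+1,\qquad e_i=1\quad\text{for }k+2\le i\le2k.
\]
Moreover, either \(e_{k+1}=1\), or \(\g_k\) and \(\g_{k+1}\) are both
planes over \(\F_p\) and \(X^{k-1}b,X^{k-1}y\) form a basis of
\(\g_k\).

Since \(\g_{2k}\) has order \(p\), the group \(\g_c=\Gamma_c\) is
elementary abelian. Choose \(\lambda:\g_c\to\F_p\) nonzero on
\(\delta\) and on \(X\g_{2k}\). Then \(\varphi(\g_{k+1})\ne0\), and
\(\varphi\) is injective on \(\g_i\) for \(k+2\le i\le2k\). We apply
the terms \emph{active} and \emph{regular} with respect to \(y\). As
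\(\lambda(\alpha_i)=\varphi([X^ib,y])\), the index \(i+1\) is active
whenever \(\lambda(\alpha_i)\ne0\). Every active index is at most
\(2k=p+1\), so Lemma~\ref{lem:active}(3) takes the following form.
\begin{equation}\label{eq:two}
 \parbox{0.8\textwidth}{If \(\varphi(\bb_l)\ne0\), and there are two
 active indices not less than \(l\), then the two smallest of them are
 not both regular.}
\end{equation}
To test regularity, note that for \(x\in\g_i\)
\begin{equation}\label{eq:test}
 \varphi([x,y])=\sum_t\binom{2k-i}t\lambda([X^{2k-i-t}x,X^ty]).
\end{equation}
The element \(X^{2k-i-t}x\) has degree \(2k-t\). If \(\varphi(x)=0\),
the terms with \(t\le k-2\) therefore vanish.

\proofstep{The case where \(\langle X^kb,X^ky\rangle\) is cyclic}
Arrange that \(X^ky=0\). By \eqref{eq:count}, at least \(k\ge3\) of the
indices \(2,\dots,2k-1\) are active. Let \(w_1<w_2<\cdots\) be all the
active indices. If \(\varphi(x)=0\), only the term \(t=k-1\) can survive
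in \eqref{eq:test}. If \(e_{k+1}=1\), this term vanishes too, and every
index is regular. This contradicts \eqref{eq:two} with \(l=w_1+1\).

So \(e_{k+1}=2\). Suppose that \(\varphi(b)=0\). Then
\(\varphi(\g_k)=0\) and \(X^{k+1}b=0\). Thus \(\lambda(\alpha_i)=0\)
unless \(i\) is \(k-1\) or \(k\), contrary to \eqref{eq:count}. Hence
\(\varphi(b)\ne0\), and \(\varphi\) is injective on
\(X\g_k=\langle X^kb\rangle\). By \eqref{eq:test}, every index other
than \(k+1\) is regular. Applying \eqref{eq:two} with \(l=1\) and with
\(l=w_1+1\), we find that \(w_2=k+1\). So \(\varphi(\bb_{k+2})\ne0\).
By Lemma~\ref{lem:active}(2), \(w_3\ge k+3\), and by \eqref{eq:two}
there is no \(w_4\). The count of active indices now forces \(k=3\) and
\(w_3\le5\), a contradiction.

\proofstep{The case where \(X^kb,X^ky\) form a basis of a plane}
Arrange that \(X^{k+1}y=0\). Then \(\varphi(y)=0\) and
\(\varphi(b)\ne0\). The kernels of \(\varphi\) on \(\g_k\) and
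\(\g_{k+1}\) are spanned by \(X^{k-1}y\) and \(X^ky\). Put
\[
 S=\lambda([X^{k-1}y,X^ky]).
\]
If \(\varphi(x)=0\), every term of \eqref{eq:test} is a multiple of
\(S\). So if \(S=0\), all indices are regular. By \eqref{eq:count} at
least \(k-1\ge2\) are active, contrary to \eqref{eq:two} with \(l=1\).

Thus \(S\ne0\). For \(1\le i\le k\), formula \eqref{eq:test} gives
\[
 \varphi([X^iy,y])
 =\left(\binom{p-i}k-\binom{p-i}{k-1}\right)S
 =-\frac ik\binom{p-i}{k-1}S\ne0.
\]
Hence \(\bb_3,\dots,\bb_{k+2}\) are nonzero. Together with \(\bb_1\)
and \(\delta\in\bb_c\), they account for length at least \(k+3\ge n\).
So \(\bb_i=0\) for \(k+3\le i\le2k\), and
\begin{equation}\label{eq:quiet}
 [\g_i,\g_1]=0\quad\text{for }k+2\le i\le2k-1.
\end{equation}

The element \([X^{k-2}y,y]\in\bb_k\) is not killed by \(\varphi\).
Adding a multiple of \(y\) to \(b\), we may therefore assume that
\(X^{k-1}b\in\bb\). The nonzero polynomial \(\lambda(\alpha_i)\) has
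degree at most \(k\), and it now vanishes at the \(k\) points
\(0,\ k-1,\ k+1,\dots,2k-2\). So it has degree exactly \(k\) and no
further zero. In particular \([X^kb,y]\ne0\). Its leading coefficient
in \eqref{eq:alpha} shows that
\[
 \varphi([b,X^ky])=\lambda([X^{k-1}b,X^ky])\ne0.
\]
On the other hand, \eqref{eq:inverse} and \eqref{eq:quiet} give
\[
 0=[X^{k-1}b,X^{k-1}b]=-(k-1)X^{k-2}[X^kb,b],
\]
so \([X^kb,b]=0\). Take a nonzero element \(\mu X^kb+\mu'X^ky\) of
\(\bb_{k+1}\). It commutes with \(b\), which forces \(\mu'=0\). It
commutes with \(y\), which then forces \(\mu=0\). This contradiction
proves the proposition.
\end{proof}

\section{The prime two}\label{sec:two}

\begin{proposition}\label{prop:two}
Assertion \textup{(a)} holds for \(p=2\) and \(n\le5\).
\end{proposition}

\begin{proof}
Let \(P\) be a counterexample of least order. Some maximal subgroup has
a normal abelian subgroup \(B\) of order \(2^n\), and \(B\) has exactly
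one other conjugate \(B^g\). Put \(Q=BB^g\) and \(W=B\cap B^g\). Then
\(Q'\le W\le Z(Q)\). The group \(V=Q/W\) has length \(2r\), where
\(r=n-\ell(W)\ge1\). Commutation gives a \(P\)-equivariant alternating
pairing \(V\times V\to W\). It is enough to find an invariant totally
isotropic subgroup of \(V\) of length \(r\). We write \(V\) and \(W\)
additively, and let \(\rho\le5-r\) be the rank of \(W\).

\proofstep{Adjoining one element at a time}
If \(\langle v\rangle\) is invariant of order two, then \(v^\perp\) has
index at most \(2^\rho\). Passing to \(v^\perp/\langle v\rangle\)
lowers the length by at most \(\rho+1\). This step can be carried out
\(r\) times if \(2r>(r-1)(\rho+1)\), that is, if
\((r-1)(\rho-1)\le1\). The remaining pairs \((r,\rho)\) are \((2,3)\)
and \((3,2)\), and in both \(W\) is elementary abelian. After \(r-2\)
steps we can choose an invariant subgroup \(Y\) of length \(\rho+1\) in
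the resulting section. We need an invariant totally isotropic subgroup
of \(Y\) of length two.

\proofstep{The last two steps}
If \(2Y\ne0\), choose the next element \(v\) in \(2Y\). It pairs
trivially with all of \(Y\), so one more step is possible. If \(2Y=0\),
the isotropic planes correspond to the nonzero decomposable elements of
the kernel \(K\) of \(\bigwedge^2Y\to W\). When \(\rho=2\), we have
\(K\ne0\) and all its elements are decomposable. When \(\rho=3\), we
have \(\dim K\ge3\), and the decomposable elements are the zeros of the
Pl\"ucker quadratic form. Their number, including zero, is even by the
Chevalley--Warning theorem. In both cases the number of isotropic
planes is odd, so \(P\) fixes one of them.
\end{proof}

\section{Examples at the first excluded order}\label{sec:examples}

For \(p\ge5\) the next statement is due to Berkovich \cite{Ber} and
Glauberman \cite{Gl}. The groups for \(p=3\) and \(p=2\) are modelled on
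unipotent groups of types \(D_4\) and \(A_4\), extended by a graph
automorphism. The example for \(p=3\) has the shape of the class-three
configuration that is excluded for \(p=5\) in \cite[\S2]{GCL}.

\begin{proposition}\label{prop:examples}
Let \(n_0=(p+9)/2\) if \(p\) is odd, and \(n_0=6\) if \(p=2\). There is
a finite \(p\)-group in which some subgroup of order \(p^{n_0}\) is
elementary abelian, but no normal subgroup of that order is abelian.
\end{proposition}

\begin{proof}
In each case \(P=Q\rtimes\langle\tau\rangle\), where \(\tau\) has order
\(p\). If \(A\) is a normal abelian subgroup of \(P\), then
\([P,A,A]=1\).

\proofstep{Primes \(p\ge5\)}
Let \(V\) be the space of functions \(\F_p\to\F_p\), and let \(W\) be
the dual of the space of polynomials of degree at most four. Define
\(\beta:V\times V\to W\) by
\[
 \beta(f,g)(u)=\sum_{x\in\F_p}u(x)\bigl(f(x)g(x+1)-f(x+1)g(x)\bigr).
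\]
Let \(Q=V\times W\), with product
\((f,w)(g,w')=(f+g,w+w'+\frac12\beta(f,g))\), and let \(\tau\) be
induced by \(x\mapsto x+1\). Put \(r=(p-1)/2\). The functions supported
on \(\{0,2,\dots,p-3\}\), together with \(W\), form an elementary
abelian subgroup of length \(r+5=n_0\).

Let \(A\) be normal and abelian of length \(n_0\). Since
\((\tau-1)^2V\ne0\), we have \(A\le Q\). The image of \(A\) in \(V\) is
invariant, totally isotropic, and of dimension at least \(r\). As
\(\tau\) has a single Jordan block on \(V\), the image contains all
polynomials of degree less than \(r\). But
\[
 \beta(x^{r-1},x^{r-2})(x^4)
 =-\sum_{x\in\F_p}x^4\bigl(x(x+1)\bigr)^{r-2}=1,
\]
since the summand is monic of degree \(p-1\).

\proofstep{The prime three}
Let \(U=\F_3^3\), with basis \(\epsilon_0,\epsilon_1,\epsilon_2\) and
the usual dot product, and put
\[
 a*b=(a_1b_2+a_2b_1,\ a_2b_0+a_0b_2,\ a_0b_1+a_1b_0).
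\]
The form \((a*b)\cdot s\) is symmetric in \(a,b,s\). On
\(R=U\times U\times\F_3\times\F_3\) define
\[
 [(b,s,*,*),(b',s',*,*)]=(0,0,0,b\cdot s'-b'\cdot s),
\]
and give \(R\) the product \(x+x'+\frac12[x,x']\). The formula
\[
 a:(b,s,z,z')\longmapsto
 \bigl(b,\ s+a*b,\ z+a\cdot s+\tfrac12(a*b)\cdot a,\ z'\bigr)
\]
defines an action of \(U\) on \(R\) by automorphisms. Let
\(Q=R\rtimes U\), and let \(\tau\) permute the coordinates cyclically
in all three copies of \(U\). The elements of \(R\) with
\(b\in\langle\epsilon_0\rangle\) and \(s_0=0\), together with
\(\epsilon_0\) in the acting copy of \(U\), generate an elementary
abelian subgroup of order \(3^6\).

Let \(K\le R\) be defined by \(b=0\), and \(Z\le K\) by \(b=s=0\). Then
\(|K|=3^5\), and \(Z\) is central in \(P\). We show that every normal
abelian subgroup \(A\) lies in \(K\). Since \((\tau-1)^2\ne0\) on
\(K/Z\), we have \(A\le Q\). If \(A\not\le K\), some \(x\in A\) has a
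nonzero \(\tau\)-fixed image \((\mu\mathbf1,\mu'\mathbf1)\) in
\(Q/K\cong U\times U\), where \(\mathbf1=(1,1,1)\). Modulo \(Z\), the
commutator of \((a,b)\) and \((a',b')\) is \(\pm(a*b'-a'*b)\). The map
\(u\mapsto\mathbf1*u=(\mathbf1\cdot u)\mathbf1-u\) is invertible. So
\(K\le AZ\), and \(x\) centralises \(K\). But \(x\) does not commute
with \((0,\epsilon_0,0,0)\).

\proofstep{The prime two}
Let \(Q\) consist of the triples \((u,u',w)\), where \(u,u'\in\F_2^2\)
are columns and \(w\) is a \(2\times2\) matrix over \(\F_2\). Put
\begin{align*}
 (u,u',w)(v,v',w')&=(u+v,\ u'+v',\ w+w'+u(v')^{T}),\\
 \tau(u,u',w)&=(u',\ u,\ w^T+u'u^T).
\end{align*}
The triples with \(u'=0\) form an elementary abelian subgroup of order
\(2^6\). On the space \(V\) of pairs \((u,u')\), the commutator pairing
is \(u(v')^T+v(u')^T\). Suppose that it vanishes on two independent
pairs. Over \(\F_2\) a matrix of rank one determines its two factors,
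so \(u(v')^T=v(u')^T=0\). It follows that \(u=v=0\) or \(u'=v'=0\).
Thus there are exactly two isotropic planes, and \(\tau\) interchanges
them.

Let \(A\) be normal and abelian of order \(2^6\). The image of
\(A\cap Q\) in \(V\) is invariant and totally isotropic. Its dimension
is at least two. This follows from the orders if \(A\le Q\), and
otherwise the image contains \((\tau-1)V\). So it contains an invariant
isotropic plane, which is impossible.
\end{proof}

\end{document}
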